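# Uniform expansions of the thermal decay rate of Bose-Einstein condensates near the critical scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive Bose-Einstein condensate can collapse by thermal activation over a transition state. This decay is fastest near the critical scattering length, where the normal form coefficients used to compute it diverge. They also diverge at resonances between collective modes. In this paper, we derive an expansion of the recrossing-free rate to all orders whose coefficients and remainders stay bounded through all resonances and up to the critical point. It holds for any finite number of modes, with contact or dipolar interaction, and extends to barriers much lower than the temperature. Near the critical point, anharmonicity lowers the rate as long as the barrier exceeds the temperature. For lower barriers the rate saturates at a value proportional to $T^{1/6}$.

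## 1 Introduction

A trapped Bose-Einstein condensate (BEC) with attractive interaction is metastable. Its ground state is separated from collapse by an unstable stationary state, the transition state. The two merge in a tangent bifurcation at a critical scattering length $a_c$. Close to $a_c$ the barrier $\Delta E$ is low, and thermal excitations can carry the cloud across it [1–3].

The rate of this process is usually calculated with transition state theory (TST). In the harmonic approximation its prefactor vanishes like $(a-a_c)^{1/4}$ [3]. This approximation requires a high barrier, as does a recent treatment of axion stars [4]. Junginger et al. [1,5] added anharmonic corrections by transforming to action variables at both stationary states. Their coefficients diverge at $a_c$ and have poles at resonances, and the error of the resulting rate is unknown. Reference [1] leaves the resonances as an open problem and suggests uniform approximations. Such an approximation exists, at leading order, for a pitchfork bifurcation of the transition state [6].

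Much more is known for a fixed, nondegenerate saddle. The flux is an integral over the center manifold [7,8], whose expansion has no small denominators [9] and can be truncated with exponentially small error [10]. Finite-barrier corrections have been derived in several settings [11]. We use these ideas and do not claim them as new. They do not, however, control the limit in which the unstable eigenvalue tends to zero. For that limit, the phase space geometry has been studied in low-dimensional models [12], and a scaling function is known for overdamped motion in one dimension [13].

In this paper, we control this limit for the Hamiltonian dynamics of any finite number of coupled modes. We prove an expansion to all orders in the whole range $a-a_c\gg T$, without any condition on the frequencies. The barrier equals the temperature at $a-a_c\sim T^{2/3}$, so this range contains the complete crossover from high to low barriers.

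The paper is organized as follows. In Sec. 2 we define the rate, state the results and prove them. In Sec. 3 we apply them to the critical region, to resonances, and to a condensate for which the first correction has a closed form.

## 2 Theory

### 2.1 Variational dynamics near the critical scattering length

We start from the Gross-Pitaevskii equation
$$
i\partial_t\psi=(-\Delta+V_{\rm ext}+8\pi aN|\psi|^2+V_{\rm lr})\psi ,
$$
where $V_{\rm lr}$ is an optional dipolar term. A trial function with $d\ge2$ independent complex parameters reduces it to [1]
$$
K(x)\dot x=-\partial E/\partial x,\qquad x\in\mathbb R^{2d}. \tag{1}
$$
Here $K$ is the matrix of a symplectic form $\Omega$, and $E(x;a)$ is the energy per particle. We take both to be real analytic, as they are for coupled Gaussians. States are weighted by $e^{-E/T}$ with respect to the Liouville volume, so $T$ is the thermal energy divided by $N$.

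We make two assumptions, which describe the situation found numerically in Refs. [1,3].

**(A)** For $a_c<a\le a_1$ there are two continuous branches of nondegenerate critical points of $E$. One is a minimum with energy $E_g$. The other is a saddle of index one with energy $E_s=E_g+\Delta E>E_g$.

**(B)** At $a_c$ they merge in a generic tangent bifurcation. The Hessian $E''$ is positive semidefinite with a kernel spanned by one vector $e$, and $E'''(e,e,e)\ne0$, $\partial_aE'(e)\neq0$.

Positive constants $c,C$ may change from line to line. They depend on the model, including $d$, but not on $a$, $T$ or the order $n$. We write $A\asymp B$ if $cB\le A\le CB$.

We first separate the reaction mode in the linear dynamics. In analytic Darboux coordinates the linearization is $L=\mathcal JE''$, with $\mathcal J$ the standard symplectic matrix.

For $a>a_c$ we have $\det L<0$ at the saddle, so $L$ has real eigenvalues $\pm\lambda$. The form $E''$ vanishes on each of the two eigenvectors. Having index one, it cannot vanish on the plane they span. This plane is therefore symplectic, and $E''$ is indefinite on it.

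At $a_c$, the equation $Lf=e$ is solvable because $\mathcal J^{-1}e\perp e$. Moreover $|\Omega(e,f)|=E''(f,f)>0$, so the Jordan chain ends at $f$. Zero is thus a double eigenvalue with a symplectic plane.

In both cases $E''$ is positive definite on the symplectic complement of the plane. The two spaces are spectral subspaces of $L$ and vary analytically along the branch. By (B), the critical points near $a_c$ form an analytic curve with parameter $s$, where $a-a_c\asymp s^2$ and $\det E''$ has a simple zero at $s=0$.

Choosing symplectic bases, we obtain canonical coordinates $(q,p,y)$ centered at the saddle in which
$$
E-E_s=\tfrac12p^2-\tfrac12\lambda^2q^2+H_b(y)+H_3+H_4+\dots,\qquad \lambda^4\asymp a-a_c . \tag{2}
$$
The term $H_j$ is homogeneous of degree $j$. The series converges on a fixed ball with uniform bounds. The quadratic form $H_b$ is uniformly positive definite, and its frequencies $\omega_2,\dots,\omega_d$ may be resonant or equal.

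We put $|y|^2=2H_b(y)$, $v=(p,y)$ and $|v|^2=p^2+|y|^2$. Near $a_c$ the term $H_3$ contains $-gq^3/3$ with $g\neq0$. We orient $q$ so that $g>0$, which places the ground state at $q<0$.

### 2.2 Flux, population and decay rate

Let $M=3(1+\sup\lambda)$, and let $\rho$ be a sufficiently small constant. The *bottleneck* is the region
$$
|q|\le\rho\lambda^2,\qquad |v|\le M\rho\lambda^2,\qquad E-E_s\le\rho^2\lambda^4 .
$$
A *passage* is a trajectory segment in the bottleneck that runs from the face $q=-\rho\lambda^2$ to the face $q=\rho\lambda^2$. Let $\Phi$ be the thermal flux of passages. It is defined by the full dynamics (1), involves no dividing surface and counts no recrossings.

Let $Z$ be the thermal weight of the reactants. For $a\le a_2$, with $a_2$ close to $a_c$, these fill the box $-r_0\le q\le0$, $|v|\le r_0$, where $r_0$ is small and fixed. For $a>a_2$ any small fixed ball around the ground state will do. The decay rate is
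$$
\Gamma=\Phi/Z .
$$
With the ground state frequencies $\omega_j'$, its harmonic approximation is $\Gamma_0=\Phi_0/Z_0$, where
$$
\Phi_0=\frac{(2\pi T)^de^{-E_s/T}}{2\pi\,\omega_2\cdots\omega_d},\qquad Z_0=\frac{(2\pi T)^de^{-E_g/T}}{\omega'_1\cdots\omega'_d}.
$$

The flux and the population are governed by different parameters,
$$
\tau=T/\lambda^4\qquad\text{and}\qquad\theta=T/\Delta E .
$$
We will see that $\Delta E\asymp\lambda^6$. Near $a_c$, therefore, $\tau$ can be small while $\theta$ is large.

**Theorem 1.** *Let $q=Q(y)$, $p=P(y)$ be the Taylor polynomials of degree $n+1$ of the center manifold of the saddle. For a sufficiently small constant $c$, put*
$$
\Phi_n=T\int_{|y|<c\lambda^2/n}\bigl(1+\{Q,P\}\bigr)\,e^{-E(Q,P,y)/T}\,dy . \tag{3}
$$
*For all $a\in(a_c,a_1]$, $n\ge1$ and $\tau\le1$,*
$$
|\Phi-\Phi_n|\le\Phi_0\,\tau\,(Cn^3\tau)^n . \tag{4}
$$
*For each fixed $n$, uniformly in $a$,*
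$$
\Phi=\Phi_0\Bigl[1+\sum_{k=1}^nf_k(a)\tau^k+O(\tau^{n+1})\Bigr], \tag{5}
$$
*where the $f_k$ are analytic and bounded on $(a_c,a_1]$.*

For small $\tau$, the choice $n\approx(eC\tau)^{-1/3}$ makes the relative error in Eq. (4) smaller than $\exp(-c\tau^{-1/3})$.

To state the result for the rate, we put $\sigma=(6/\theta)^{1/3}$ and
$$
I_j(\sigma)=\int_0^\infty(\zeta-\sigma)^je^{\sigma\zeta^2/2-\zeta^3/3}\,d\zeta,\qquad R(\theta)=\sqrt{\frac{2\pi}{\sigma}}\;\frac{e^{\sigma^3/6}}{I_0(\sigma)} .
$$

**Theorem 2.** *Fix $n\ge1$.*

*(i) For small $\theta$, uniformly on $(a_c,a_1]$,*
$$
\Gamma=\Gamma_0\Bigl[1+\sum_{k=1}^nc_k(a)\theta^k+O(\theta^{n+1})\Bigr]. \tag{6}
$$
*The $c_k$ are analytic, and $c_k(a)=c_k^*+O(\sqrt{a-a_c})$. The limits are the same for all models:*
$$
1+\sum_{k\ge1}c_k^*\theta^k=\Bigl[\sum_{k\ge0}\frac{(6k-1)!!}{(2k)!\,54^k}\theta^k\Bigr]^{-1}=1-\frac5{36}\theta-\frac{335}{2592}\theta^2-\dots \tag{7}
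$$

*(ii) For $a\in(a_c,a_2]$, $\tau\le1$ and any value of $\theta$,*
$$
Z=\frac{Z_0}{R(\theta)}\Bigl[\sum_{k=0}^nT^k\Bigl(\alpha_k+\alpha_k'\,\frac{T^{1/3}I_1}{I_0}+\alpha_k''\,\frac{T^{2/3}}{I_0}\Bigr)+O(T^{n+1})\Bigr]. \tag{8}
$$
*The coefficients are bounded functions of $a$, and $\alpha_0=1$. Equations (5) and (8) give $\Gamma$ to all orders. At leading order,*
$$
\Gamma=\Gamma_0\,R(\theta)\,\bigl[1+O(T^{1/3}+\tau)\bigr]. \tag{9}
$$

The scale $\lambda^4$ is intrinsic. In the model $E=p^2/2+(\epsilon-H_b)q-q^3/3+H_b$, the bath energy is conserved and a barrier exists only for $H_b<\epsilon=\lambda^4/4$. When $\tau$ is of order one, a finite fraction of the bath states has no transition state at all.

### 2.3 Uniform expansion of the transition state

In this subsection and the next, we divide all coordinates by $\lambda^2$ and the energy by $\lambda^4$, keeping the same letters. Time is unchanged, the temperature becomes $\tau$, and the Hamiltonian is
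$$
h=\tfrac12p^2-\tfrac12\lambda^2q^2+\tfrac12|y|^2+\lambda^2k(q,p,y).
$$
The function $k$ starts at degree three and is analytic on a fixed ball, with bounds independent of $a$. The factor $\lambda^2$ in front of $k$ will compensate exactly for the loss of hyperbolicity.

Let $D\varphi=\{\varphi,H_b\}$. The graph of $W=(Q,P)$ is invariant if the residuals
$$
r_1=P-DQ+\lambda^2\mathcal F_1(W),\qquad r_2=\lambda^2Q-DP+\lambda^2\mathcal F_2(W)
$$
vanish. Here $\mathcal F_1=k_p-\{Q,k\}$ and $\mathcal F_2=-k_q-\{P,k\}$, with the derivatives of $k$ evaluated on the graph. The condition $r=0$ is equivalent to
$$
Q=-\frac{\lambda^2}{\lambda^2-D^2}(D\mathcal F_1+\mathcal F_2),\qquad P=-\frac{\lambda^2}{\lambda^2-D^2}(\lambda^2\mathcal F_1+D\mathcal F_2). \tag{10}
$$
The part of $\mathcal F(W)$ of degree $j$ involves only lower-degree parts of $W$. Equation (10) therefore has a unique formal solution starting at degree two.

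Let $y(t)$ be the linear bath flow. It preserves the norm $|y|$, also in its Hermitian extension to complex $y$. We have
$$
\frac{\lambda^2}{\lambda^2-D^2}\varphi=\frac\lambda2\int_{\mathbb R} e^{-\lambda|t|}\varphi(y(t))\,dt,\qquad
\frac{\lambda^2D}{\lambda^2-D^2}\varphi=\frac{\lambda^2}2\int_{\mathbb R}\operatorname{sgn}(t)\,e^{-\lambda|t|}\varphi(y(t))\,dt .
$$
In the supremum norm on a complex ball, these operators have norms at most $1$ and $\lambda$. The linear map $\mathcal F\mapsto W$ in Eq. (10) is thus bounded by a constant $C_0$, whatever the degree, the frequencies and the value of $a$.

Put $\delta=\delta_0/n$ with $\delta_0$ small. For a power series with homogeneous parts $\varphi_j$, define the submultiplicative norm
$$
\|\varphi\|=\sum_j\delta^j\sup_{y\in\mathbb C^{2d-2},\,|y|\le1}|\varphi_j(y)| .
$$
Cauchy's estimate gives $\|\nabla\varphi\|\le Cn\|\varphi\|/\delta$ for polynomials of degree at most $n+1$. Since $\nabla k$ starts at degree two, such a polynomial $W$ with $\|W\|\le\delta$ satisfies
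$$
\|\mathcal F(W)\|\le C_1\delta^2\,(1+n\|W\|/\delta).
$$
Take $2C_0C_1\delta_0\le1$. If one truncation of the formal solution has norm at most $2C_0C_1\delta^2$, the bracket is at most $2$. The next truncation then obeys the same bound. By induction, the truncation $W$ at degree $n+1$ satisfies $\|W\|+\|\mathcal F(W)\|\le C\delta^2$.

The residual of $W$ is $\lambda^2$ times the part of $\mathcal F(W)$ of degree above $n+1$. For $|y|\le\delta/2$ this gives
$$
|W|+|\mathcal F(W)|\le C|y|^2,\qquad|\nabla W|\le C|y|,\qquad|r|\le C\lambda^2|y|^2(|y|/\delta)^n .
$$

Finally, we multiply $W$ by a smooth function of $|y|$ that equals one for $|y|\le\delta/4$ and zero for $|y|\ge\delta/2$. This factor commutes with $D$, so the linear terms in $r$ remain $O(\lambda^2|y|^2)$. Throughout the bottleneck we now have
$$
|W|\le C\delta|y|,\qquad|\nabla W|\le C\min(|y|,\delta),\qquad|r|\le C\lambda^2|y|^2\min\{1,(4|y|/\delta)^n\}. \tag{11}
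$$
The constants in Eq. (11) do not depend on $\delta_0$. We may therefore fix $\rho$ first and then take $\delta_0\ll\rho$.

### 2.4 The reactive flux

We prove Theorem 1 with a cone argument of the kind introduced by Conley [14].

For small $\rho$ we have $h\ge|v|^2/4-\lambda^2q^2$ in the bottleneck. By the choice of $M$, trajectories can then leave it only through $q=\pm\rho$. Put
$$
\tilde q=q-Q(y),\qquad\tilde p=p-P(y),\qquad u_\pm=\tilde p\pm\lambda\tilde q .
$$
The second derivatives of $k$ are $O(\rho)$, so the equations of motion read
$$
\dot{\tilde q}=\tilde p+r_1+O(\lambda^2\rho)(|\tilde q|+|\tilde p|),\qquad
\dot{\tilde p}=\lambda^2\tilde q+r_2+O(\lambda^2\rho)(|\tilde q|+|\tilde p|).
$$

The energy bound and Eq. (11) give $h\ge p^2/4+|y|^2/8-2\lambda^2\tilde q^2$. At each point, therefore, $|y|^2\le16h$ or $|y|^2\le32\lambda^2\tilde q^2$. In the first case $|r|\le C\lambda^2h(16\sqrt h/\delta)^n$. In the second case $|r|\le C\rho\lambda^3|\tilde q|$.

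We also have $\lambda^2(|\tilde q|+|\tilde p|)\le C\lambda(|u_+|+|u_-|)$. For small $\rho$ and $h\ge0$ it follows that
$$
|\dot u_\pm\mp\lambda u_\pm|\le\frac\lambda8(|u_+|+|u_-|)+\frac\lambda4m,\qquad m=C\lambda h\Bigl(\frac{16\sqrt h}\delta\Bigr)^n. \tag{12}
$$
The quantity $m$ is constant along each trajectory.

Let $\Sigma$ be the surface $\tilde q=0$ in the bottleneck. On it, $h\asymp\tilde p^2+|y|^2$. Consider the set
$$
u_+\ge|u_-|,\qquad u_+>m .
$$
There the right-hand side of Eq. (12) is at most $\lambda u_+/2$, so $\dot u_+\ge\lambda u_+/2$. On the faces $u_+=\pm u_-$ we have $\frac{d}{dt}(u_+\mp u_-)\ge\lambda u_+>0$. The set is therefore forward invariant within the bottleneck.

A point of $\Sigma$ with $\tilde p>m$ lies in this set. Its trajectory has $\tilde q>0$ at later times and exponentially growing $u_+$, so it leaves through $q=\rho$. Backward in time, $u_+$ and $u_-$ exchange roles, so the trajectory came from $q=-\rho$ with $\tilde q<0$. It is thus a passage that crosses $\Sigma$ exactly once.

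Equation (12) also gives $\dot{\tilde q}<0$ on $\Sigma$ where $\tilde p<-m$, and $|\dot{\tilde q}|\le2m$ in the strip $|\tilde p|\le m$.

Every passage crosses $\Sigma$, and the flow conserves thermal flux. Hence $\Phi$ lies between the flux through $\{\tilde p>m\}$ and the one-way flux through all of $\Sigma$; the latter is Wigner's bound [15]. Consequently $|\Phi-\Phi^+|\le2S$, where
$$
\Phi^+=\int_{\Sigma,\ \tilde p>0}\dot{\tilde q}\,e^{-h/\tau}d\tilde p\,dy,\qquad S=\int_{\Sigma,\ |\tilde p|\le m}|\dot{\tilde q}|\,e^{-h/\tau}d\tilde p\,dy .
$$

The part of $S$ with $\sqrt h\ge\delta/16$ is at most $Ce^{-c\delta^2/\tau}$. In the rest of the strip $m\le C\lambda h$. This forces $|\tilde p|\le|y|$, and so $m\le C|y|^2(C|y|/\delta)^n$. Therefore
$$
S\le C\int_{\mathbb R^{2d-2}}|y|^4\Bigl(\frac{C|y|}\delta\Bigr)^{2n}e^{-c|y|^2/\tau}dy+Ce^{-c\delta^2/\tau}\le\tau^{d+1}(Cn^3\tau)^n. \tag{13}
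$$
For the last term we used $e^{-x}\le(j/x)^j$ with $j=n+d+1$.

To evaluate $\Phi^+$, put $\Psi(h)=\tau(e^{-h/\tau}-e^{-\rho^2/\tau})_+$. The integrand of $\Phi^+$ is $-\{\tilde q,\Psi(h)\}$. The vector field $\{\tilde q,\cdot\}$ is tangent to $\Sigma$ and divergence free, and $\{\tilde q,\tilde p\}=1+\{Q,P\}$. Gauss's theorem leaves only the boundary $\tilde p=0$:
$$
\Phi^+=\int(1+\{Q,P\})\,\Psi\bigl(h(Q,P,y)\bigr)\,dy .
$$
Dropping the region $|y|>\delta/4$ and the constant $e^{-\rho^2/\tau}$ changes this by at most $Ce^{-c\delta^2/\tau}$. What remains is $\Phi_n$. In scaled units $\Phi_0\asymp\tau^d$, so Eq. (13) proves Eq. (4).

On the graph, $h=|y|^2/2+O(|y|^3)$. For fixed $n$, all derivatives of the phase and amplitude in Eq. (3) are bounded uniformly in $a$. Laplace's method then gives Eq. (5) with bounded coefficients. They do not depend on $n$, because $\Phi$ does not. They are analytic in $a$, because $\lambda^2-D^2$ is invertible for every $a>a_c$. This proves Theorem 1.

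The measure $(1+\{Q,P\})\,dy$ is the restriction of $\Omega^{d-1}/(d-1)!$ to the graph. The expansion of $\Phi/\Phi_0$ is therefore independent of $\rho$ and of the coordinates. It can be computed directly in the noncanonical variables of Eq. (1).

### 2.5 The reactant population

We return to unscaled variables. On $[a_2,a_1]$, Laplace's method applies to $Z$ uniformly, and Eq. (6) follows from Eq. (5). So let $a\le a_2$.

In the reactant box, $E$ is uniformly convex in $v$ at fixed $q$, and its minimizer is $O(q^2)$. The minimum is
$$
V(q)=E_s-\tfrac12\lambda^2q^2-\tfrac13gq^3+O(q^4),
$$
which is analytic in $(q,s)$.

We use the theorem of Chester, Friedman and Ursell [16] in the following form. Let $V(q,s)$ be analytic with $V_q=V_{qq}=0>V_{qqq}$ at the origin. Then there is an analytic substitution $\xi(q,s)$ with $\xi_q>0$ that brings $V$ locally to the form $V_0(s)+V_1(s)\xi-\xi^3/3$.

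With $z=\xi(0,s)-\xi$ and $\ell=2\xi(0,s)$, this gives
$$
V=E_s-\tfrac12\ell z^2+\tfrac13z^3 .
$$
Comparing second derivatives at $q=0$ shows that $\ell\asymp\lambda^2$. The ground state lies at $z=\ell$. Hence $\Delta E=\ell^3/6\asymp\lambda^6$ and $\sigma=\ell/T^{1/3}$.

Laplace's method in $v$ is uniform in $(q,s)$ and yields
$$
Z=(2\pi T)^{d-1/2}e^{-E_s/T}\int_0^{z_0}b(z,T)\,w(z)\,dz,\qquad w=e^{(\ell z^2/2-z^3/3)/T}. \tag{14}
$$
Here $b=\sum_{k\le n}b_k(z)T^k+O(T^{n+1})$, the $b_k$ are analytic in $(z,s)$, and $b_0\ge c$. We choose $a_2$ so that $z_0\ge3\ell$. Letting $T\to0$ at fixed $a$ identifies
$$
Z_0=(2\pi T)^de^{-E_g/T}\,b_0(\ell)/\sqrt\ell . \tag{15}
$$

For part (ii) we integrate by parts as in Bleistein's method [17]. Any smooth amplitude can be written as
$$
\varphi(z)=\varphi(\ell)+\varphi_1(z-\ell)+z(z-\ell)\varphi_2(z).
$$
The divided differences $\varphi_1$ and $\varphi_2$, and the derivatives of $\varphi_2$, are bounded uniformly in $\ell$. Since $z(z-\ell)w=-Tw'$,
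$$
\int_0^{z_0}\varphi w\,dz=\varphi(\ell)T^{1/3}I_0+\varphi_1T^{2/3}I_1+T\varphi_2(0)+T\int_0^{z_0}\varphi_2'w\,dz+O(e^{-c/T}).
$$
We apply this identity repeatedly to each $b_k$. The remainder is $O(T^{n+1})T^{1/3}I_0$. By Eq. (15), the leading term of $Z$ is $Z_0/R$. This proves Eq. (8).

For $\sigma\ge0$ the quantities $1/I_0$ and $I_1/I_0$ are bounded, the latter because it tends to zero as $\sigma\to\infty$. Equation (9) now follows from Eqs. (5) and (8).

For part (i) we substitute $z=\ell(1-x)$ in Eq. (14):
$$
\frac Z{Z_0}=\sqrt{\frac3{\pi\theta}}\int_{1-z_0/\ell}^1\frac{b(\ell-\ell x,\theta\Delta E)}{b_0(\ell)}\,e^{-(3x^2-2x^3)/\theta}dx. \tag{16}
$$
The phase no longer depends on $a$. The amplitude is bounded, the $j$th $x$-derivatives of the $b_k$ are $O(\ell^j)$, and $\Delta E=\ell^3/6$. Laplace's method at $x=0$ therefore gives a uniform series in $\theta$. Its coefficients differ by $O(\ell)$ from those for amplitude one, which are the Gaussian moments
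$$
\frac{4^k}{(2k)!}\,\frac{(6k-1)!!}{6^{3k}}=\frac{(6k-1)!!}{(2k)!\,54^k}.
$$
In Eq. (5) we have $\tau=\theta\Delta E/\lambda^4$ with $\Delta E/\lambda^4=O(\ell)$, so the flux does not contribute to the limits. Since $\ell\asymp\sqrt{a-a_c}$, dividing the two series proves Eqs. (6) and (7). The $c_k$ are analytic because the Laplace coefficients at a nondegenerate minimum are. This completes the proof of Theorem 2.

## 3 Application to BECs with short- and long-range interaction

### 3.1 Decay rate near the critical scattering length

At $a_c$, the amplitude in Eq. (14) is $b_0(0)=g^{-1/3}/(\omega_2\cdots\omega_d)$. For bounded $\sigma$ we have $\ell=O(T^{1/3})$, and Eqs. (5), (8) and (15) give
$$
\Gamma=\frac{g^{1/3}\,T^{1/6}}{\sqrt{2\pi}\,I_0(\sigma)}\bigl[1+O(T^{1/3}+\tau)\bigr], \tag{17}
$$
with $g$ taken at $a_c$. The bath frequencies have dropped out. The trap, the type of interaction and the number of modes enter the leading term only through $g$ and $\Delta E$.

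Since $I_0$ increases with $\sigma$, the leading term grows monotonically as $a$ approaches $a_c$. For $T\ll a-a_c\ll T^{2/3}$ it reaches a plateau, given by $I_0(0)\approx1.288$. This replaces the unphysical drop of the harmonic rate to zero.

We can also determine the sign of the anharmonic correction:

*For all $a$ sufficiently close to $a_c$ and all $T\le\Delta E$, one has $\Gamma<\Gamma_0$.*

For small $\theta$ this follows from Eq. (6), because $c_1^*<0$. On the remaining compact range of $\theta$, the error in Eq. (9) tends to zero as $a\to a_c$. It therefore suffices to show that $R(\theta)<1$ for $\theta\le1$.

The function $1/R$ is the right-hand side of Eq. (16) with amplitude one and lower limit $-\infty$. Let $L(\epsilon)$ be the length of $\{x<1:3x^2-2x^3<\epsilon\}$, and let $L_0=2\sqrt{\epsilon/3}$ be its harmonic counterpart. Then $1/R-1$ has the sign of
$$
\int_0^\infty(L-L_0)\,e^{-\epsilon/\theta}d\epsilon .
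$$
For $0<\epsilon\le1$ we have $L=\sqrt3\sin(\frac23\arcsin\sqrt\epsilon)>L_0$. For $\epsilon=3t^2+2t^3>1$ we have $L=1+t$ and
$$
L^2-L_0^2=1+2t-3t^2-\tfrac83t^3 .
$$
Thus $L-L_0$ changes sign exactly once, from positive to negative, at some $\epsilon_*$. The integral multiplied by $e^{\epsilon_*/\theta}$ is therefore decreasing in $\theta$, and we need only check $\theta=1$.

The symmetry $x\to1-x$ and $\cosh t\ge1+t^2/2$ give
$$
\int_0^1e^{-(3x^2-2x^3)}dx\ge e^{-1/2}\Bigl(1+\frac{17}{280}\Bigr)>0.64 .
$$
Jensen's inequality gives
$$
\int_0^\infty e^{-3t^2-2t^3}dt\ge\sqrt{\frac\pi{12}}\,\exp\Bigl(-\frac19\sqrt{\frac{12}\pi}\Bigr)>0.41 .
$$
The sum exceeds the harmonic value $\sqrt{\pi/3}<1.03$, which proves the claim.

Reference [1] reports higher-order rates well above the harmonic one. In the limit $a\to a_c$, an enhancement requires a barrier lower than the temperature. Even then, $R$ grows only like $\theta^{1/6}$.

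### 3.2 Resonances and the first anharmonic correction

At fixed $a$, write $\Gamma/\Gamma_0=1+\gamma T+O(T^2)$. Let $F(y)$ and $G(y)$ be the quadratic forms that multiply $q$ and $p$ in $H_3$. Let $\langle\cdot\rangle_s$ denote the average with weight $e^{-H_b}$ at $q=p=0$.

At degree two the invariance equations are $DQ=P+G$ and $DP=\lambda^2Q-F$. Their solution is
$$
Q=(\lambda^2-D^2)^{-1}U,\qquad P=DQ-G,\qquad U=F-DG .
$$
Integration by parts gives $\langle\{Q,P\}\rangle_s=\langle P\,DQ\rangle_s$. The bending of the manifold therefore contributes to Eq. (3), at first order,
$$
\Lambda=\bigl\langle P\,DQ-\tfrac12P^2+\tfrac12\lambda^2Q^2-QF-PG\bigr\rangle_s=\tfrac12\langle G^2\rangle_s-\tfrac12\bigl\langle U(\lambda^2-D^2)^{-1}U\bigr\rangle_s .
$$
Adding the usual Laplace terms, we find
$$
\gamma=\bigl\langle\tfrac12H_3^2-H_4\bigr\rangle_s+\Lambda-\bigl\langle\tfrac12H_3'^2-H_4'\bigr\rangle_g. \tag{18}
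$$
The primed terms are the Taylor terms of $E$ in canonical coordinates at the ground state. The last average is the corresponding Gaussian one at unit temperature.

In mode amplitudes, write $H_b=\sum\omega_j|\beta_j|^2$ and $U=\sum[A_{jk}\bar\beta_j\beta_k+\operatorname{Re}(B_{jk}\beta_j\beta_k)]$, with $A$ Hermitian and $B$ symmetric. Wick's theorem gives
$$
\bigl\langle U(\lambda^2-D^2)^{-1}U\bigr\rangle_s=\frac1{\lambda^2}\Bigl(\sum_j\frac{A_{jj}}{\omega_j}\Bigr)^2+\sum_{j,k}\frac1{\omega_j\omega_k}\Bigl[\frac{|A_{jk}|^2}{\lambda^2+(\omega_j-\omega_k)^2}+\frac{|B_{jk}|^2}{\lambda^2+(\omega_j+\omega_k)^2}\Bigr].
$$
This displays the contribution of each bath mode. Every denominator is positive.

Now suppose the frequencies are nonresonant, so that the normal forms $\sum\xi_{\mathbf m}\mathbf J^{\mathbf m}$ and $\sum\xi'_{\mathbf m}\mathbf J'^{\mathbf m}$ of order $\chi$ exist at the saddle and the ground state [1]. In those coordinates the center manifold is $q=p=0$ up to terms of degree $2\chi$. Our expansion is coordinate independent. It therefore agrees, through relative order $T^{\chi-1}$, with the low-temperature expansion of the rate formula of Ref. [1].

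It follows that the resonance poles of the $\xi_{\mathbf m}$ cancel in every coefficient of that expansion. At first order,
$$
\gamma=\sum_{|\mathbf m|=2}\frac{\mathbf m!\,\xi'_{\mathbf m}}{\boldsymbol\omega'^{\mathbf m}}-\sum_{|\mathbf m|=2,\ m_1=0}\frac{\mathbf m!\,\xi_{\mathbf m}}{\boldsymbol\omega^{\mathbf m}} .
$$
The peaks found in Ref. [1] for both contact and dipolar condensates thus come from keeping a truncated normal form in the exponent. Together with Eq. (18), this identity also provides a check on computed normal form coefficients.

### 3.3 A BEC with short-range interaction in closed form

Consider a Gaussian with three independent widths $X_i$ in a spherical trap of frequency $\omega$. With energy in units of $\hbar\omega/2$ and time in units of $1/\omega$, one has [3,18]
$$
E=\frac12\sum_{i=1}^3\bigl(p_i^2+X_i^2+X_i^{-2}\bigr)-\frac\kappa{X_1X_2X_3},\qquad\kappa=\sqrt{2/\pi}\,N|a| .
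$$
The symmetric stationary states are $X_i=\mu^{-1/4}$, where $\kappa=\mu^{-1/4}-\mu^{-5/4}$. The potential has Hessian eigenvalues $5-\mu$ and, twice, $2+2\mu$.

The ground state has $1<\mu_g<5$ and the saddle has $\mu_s>5$. They merge at $\mu=5$, with $g=10\cdot5^{1/4}/\sqrt3$, and (A) and (B) hold. The two quadrupole modes are degenerate, so the nonresonance condition of Ref. [1] fails at *every* scattering length.

Put $X_i=\mu^{-1/4}(1+x+\eta_i)$ with $\sum\eta_i=0$ and $\eta^2=\sum\eta_i^2$. The cubic and quartic terms of $\sqrt\mu\,E$ are
$$
(4\mu-10)x^3-\tfrac12(7\mu+5)x\eta^2-\tfrac13(5\mu+1)\textstyle\sum\eta_i^3,
$$
$$
\tfrac{15}2(2-\mu)x^4+\tfrac{15}2(\mu+1)x^2\eta^2+(\mu+\tfrac14)\eta^4+(8\mu+2)\,x\textstyle\sum\eta_i^3 .
$$
With $\nu=1/(2+2\mu)$, the Gaussian moments are $\langle\eta^2\rangle=2\nu$, $\langle\eta^4\rangle=8\nu^2$ and $\langle(\sum\eta_i^3)^2\rangle=4\nu^3$. At the ground state, $\langle x^2\rangle=1/(15-3\mu)$.

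Equation (18) then gives $\gamma=\sqrt{\mu_s}\,\gamma_s(\mu_s)-\sqrt{\mu_g}\,\gamma_g(\mu_g)$, where
$$
\gamma_b=\tfrac29(5\mu+1)^2\nu^3-(8\mu+2)\nu^2,
$$
$$
\gamma_s=\gamma_b-(7\mu+5)^2\nu^2\Bigl[\frac1{4(\mu-5)}+\frac1{36(3\mu+1)}\Bigr],
$$
$$
\gamma_g=\gamma_b+\frac{10(2\mu-5)^2}{9(5-\mu)^3}+\frac{15(\mu-2)-4\nu(2\mu-5)(7\mu+5)}{6(5-\mu)^2}+\frac{2\nu^2(7\mu+5)^2-15}{6(5-\mu)} .
$$

Two limits check these expressions. For the ideal gas, whose width oscillations are isochronous, $\gamma_g(1)=0$. Near the bifurcation $\Delta E\simeq(5-\mu_g)^3/(200\sqrt5)$, so $\gamma\Delta E\to-5/36$, as Eq. (7) requires.

The plateau of Eq. (17) is $\Gamma\approx0.64\,\omega\,T^{1/6}$, where $T$ is the thermal energy in units of $N\hbar\omega/2$.

## 4 Conclusion and outlook

We have derived the thermal collapse rate of a condensate to all orders, with error bounds that are uniform through resonances and near the critical scattering length. The flux expands in $T/\lambda^4$ and so remains under control after the barrier has fallen far below the temperature. The crossover between high and low barriers is carried by the reactant population. It gives the universal correction $-5T/(36\Delta E)$ on one side and a plateau proportional to $T^{1/6}$ on the other.

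The results concern the classical flux-over-population rate, as does Ref. [1]. Reading it as an inverse lifetime requires that thermal equilibrium be maintained in the well. For $\Delta E\lesssim T$ it also depends on where the reactant region ends, and we have placed that boundary at the transition state. The constants in our bounds have not been evaluated, and they depend on the number of modes.

Estimates that are uniform in the number of modes remain open here. So does an expansion to all orders through the symmetry-breaking bifurcations of dipolar transition states [6], which assumption (A) excludes.
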